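# The large-N expansion of two-dimensional Yang–Mills theory: sharp remainder and exact rate of divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the U(N) and SU(N) Yang–Mills partition functions on every closed surface of non-positive Euler characteristic. We bound the remainder of the 1/N expansion uniformly in the order, and we find the exact large-order asymptotics of its coefficients. The series always diverges. Truncated near its least term, it gives the partition function up to an exponentially small error with an explicit optimal exponent. On an orientable surface of genus g and area T, this exponent is (2g−2) log 2 + T/8.

## 1. Introduction

Let Σ be a closed connected surface of area $T$ and Euler characteristic $-s\le0$. Put $q=e^{-T/2}$. Let $\kappa=1$ if Σ is orientable and $\kappa=2$ otherwise. For the group U(N) or SU(N), the partition function is the sum over highest weights
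$$Z_N=\sum_\lambda d_\lambda^{-s}q^{c(\lambda)}\quad(\kappa=1),\qquad Z_N=\sum_\lambda \iota_\lambda^{s+2}d_\lambda^{-s}q^{c(\lambda)}\quad(\kappa=2).$$
Here $\iota_\lambda$ is the Frobenius–Schur indicator, $c=c_2$ for U(N), $c=c_2'$ for SU(N), and
$$d_\lambda=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big),\quad c_2(\lambda)=\frac1N\sum_i\lambda_i(\lambda_i+N+1-2i),\quad c_2'(\lambda)=c_2(\lambda)-\frac{|\lambda|^2}{N^2},$$
with $|\lambda|=\sum\lambda_i$. We assume $T>0$. We also allow $T=0$ when $s>0$, except for U(N) on an orientable surface, where the sum is infinite.

Let $\Theta(u)=\sum_{n\in\mathbb Z}q^{(n+u)^2}$ for U(N) on an orientable surface, and $\Theta\equiv1$ in all other cases. With $\phi(q)=\prod_{m\ge1}(1-q^m)$, let $P=\phi(q)^{-2}$ for the torus, $P=\phi(q^2)^{-1}$ for the Klein bottle, and $P=1$ if $s>0$.

### Previous results

The main theorems of Lemoine [L] state that $Z_N\to\Theta(0)P$. For the zero-area orientable case, see also Guralnick–Larsen–Manack [GLM]. Dahlqvist and Lemoine [DL] extended the orientable limits to the other classical groups.

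The strongest refinements I know of are expansions to any *fixed* order in $1/N$, on orientable surfaces:

- Magee [M] treats genus at least 2 with $T=0$.
- Lemoine and Maïda [LM1, LM2] treat the torus. They stress in [LM2] that $N$ must be large in terms of the order. That paper also gives an exponentially accurate random-surface representation, which is not a truncation of the series.
- Dahlqvist [D] treats genus at least 2 with positive area, and proves formulas of Gross and Taylor [GT] for the expansion.

For the U(N) torus, Okuyama and Sakai [OS] predicted the large-order growth from numerical data and a formal analytic continuation; see also [CGW]. I know of no proof of this prediction, and of no corresponding result on other surfaces.

### New results

Put
$$A=\kappa\Big(s\log2+\frac T8\Big),\quad B=\kappa\Big(s+\frac T4\Big),\quad \sigma=(\kappa-1)s,\quad b=\frac{\kappa s}2+\sigma,\quad b'=b-\frac\sigma2 .$$
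Thus $B>A>0$. Define $S>0$ by
$$S=\frac{2Pq^{1/4}\,\Theta(\frac12)}{\sqrt{AB}}\Big(\frac\pi2\Big)^{s/2}\quad(\kappa=1),\qquad S=\frac{Pq}{\sqrt{AB}}\Big(\frac\pi8\Big)^{s}\Big(\frac B2\Big)^{s/2}\frac{\sqrt\pi}{\Gamma(\frac{s+1}2)}\quad(\kappa=2).$$
For SU(N) with $N$ even and $\kappa=2$, let $Y_N$ be the part of $Z_N$ coming from weights with $\lambda_{N/2}-\lambda_{N/2+1}$ odd. In all other cases put $Y_N=0$.

**Theorem.** There are real numbers $a_k$, given by (12), with $a_0=\Theta(0)P$, such that the following hold for the remainder
$$E_p(N)=Z_N-Y_N-\sum_{k<p}a_kN^{-k}.$$

**(a)** There are $C,N_0$ such that, for all $N\ge N_0$ and **all** $p\ge1$,
$$|E_p(N)|\le C\,\frac{\Gamma(p+b+1)}{(AN)^p}.$$
In particular $E_{\lfloor AN\rfloor}(N)=O(N^{b+1/2}e^{-AN})$.

**(b)** The odd coefficients vanish. As $k\to\infty$ through even values,
$$a_k\sim S\Big(\frac kA\Big)^{b'}\Big(\frac{k}{eA}\Big)^k .$$

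**(c)** Let Σ be orientable or the Klein bottle. If $N\to\infty$ and $(p-AN)/\sqrt N\to x\in\mathbb R$, then
$$\frac{E_p(N)}{N^{b+1/2}e^{-AN}}\longrightarrow-\frac S2\int_0^xe^{y^2/(2A)}\,dy .$$

**(d)** For SU(N) with $\kappa=2$, as $N\to\infty$ through even values,
$$Y_N\sim(-1)^{sN/2}\,P\binom N{N/2}^{-s}q^{(N+1)/4}.$$

Parts (a) and (d) contain the limits of [L] and the existence of the fixed-order expansions for U(N) and SU(N). By uniqueness of asymptotic expansions, the $a_k$ are the coefficients in the works above.

By (b), the Gross–Taylor series diverges for every $N$. Its Borel transform $\sum a_k\zeta^k/k!$ has radius of convergence $A$, and is singular at $\pm A$ by Pringsheim's theorem. For the torus, $A=T/8$ is the value predicted in [OS].

The exponent $A$ is optimal. Indeed $E_p-E_{p+1}=a_pN^{-p}$, and minimizing over $N$ in (b) gives
$$\max\big(|E_p(N)|,|E_{p+1}(N)|\big)\ge cN^{b'}e^{-AN}$$
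for all large even $p$ and all $N\ge N_0$. In the cases covered by (c), the power of $p$ in (a) is optimal too. Part (d) identifies a parity-dependent correction of exponential order $e^{-AN/2}$ that the series does not see.

The sphere, the projective plane and the other classical groups are not treated here.

**Method.** We use the description of highest weights by pairs of partitions from [GT, L], and regard the contribution of each pair as a function of a complex variable $z=N$. If the longest row or column of the pair has length $L$, we apply Cauchy's formula on the circle $|z|=2L+1$. The dimension polynomial has only real zeros. This bounds the contribution on the whole circle by those of two actual representations of SU(2L+1), with no loss in the exponent.

Below, $c,C>0$ are constants depending only on Σ, $T$ and the family of groups.

## 2. Estimates at integer N

We view highest weights of SU(N) modulo constant vectors. Write $\lambda=\sum_{k=1}^{N-1}m_k\omega_k$, where $\omega_k=(1^k,0^{N-k})$ and $m_k=\lambda_k-\lambda_{k+1}$. Put
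$$v(\lambda)=d_\lambda^{-s}q^{c_2'(\lambda)}.$$

By [FH, Prop. 26.24], $\iota_\lambda=0$ unless $m_k=m_{N-k}$ for all $k$. In that case $\iota_\lambda=1$, except that $\iota_\lambda=(-1)^{N/2}$ if $N$ is even and $m_{N/2}$ is odd.

If $\kappa=1$, let $X_N$ be the set of all highest weights of SU(N). If $\kappa=2$, let $X_N$ be the set of those with $m_k=m_{N-k}$ for all $k$, and with $m_{N/2}$ even when $N$ is even. These are exactly the restrictions of the self-dual weights of U(N), all of which have $|\lambda|=0$ and indicator 1.

Since $c_2(\lambda+n)=c_2'(\lambda)+(n+|\lambda|/N)^2$, we have in every case
$$Z_N-Y_N=\sum_{\lambda\in X_N}v(\lambda)\,\Theta(|\lambda|/N).\tag{1}$$
By Poisson summation, $0<\Theta(u)\le\Theta(0)$ for real $u$.

The inner products $\langle\omega_i,\omega_j\rangle=\min(i,j)-ij/N$ are non-negative. Hence
$$c_2'(\mu+\nu)\ge c_2'(\mu)+c_2'(\nu),\qquad c_2'(\omega_k)=\frac{k(N-k)(N+1)}{N^2}\ge\frac{\min(k,N-k)}2.\tag{2}$$
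For $1\le h<N$ the intervals $[i,i+h]$ cover $[1,N]$, so
$$\prod_{i=1}^{N-h}\Big(1+\frac{\lambda_i-\lambda_{i+h}}h\Big)\ge1+\frac{\lambda_1-\lambda_N}h.\tag{3}$$

**Lemma 1.**

(i) If $\mu_1-\mu_N\le2$, then $v(\mu+\nu)\le v(\mu)v(\nu)^{1/3}$ for every highest weight $\nu$.

(ii) For each $\eta>0$, the sum $\sum_\lambda v(\lambda)^\eta$ is bounded for large $N$. Moreover $\sum_{\lambda\ne0}d_\lambda^{-\eta}\to0$.

*Proof.* (i) We have
$$\frac{d_{\mu+\nu}}{d_\mu}=\prod_{i<j}\Big(1+\frac{\nu_i-\nu_j}{j-i+\mu_i-\mu_j}\Big)\ge\prod_{i<j}\Big(1+\frac{\nu_i-\nu_j}{3(j-i)}\Big)\ge d_\nu^{1/3}.$$
Combine this with (2).

(ii) The second assertion is due to [GLM]; we recall the argument. The AM–GM inequality gives $d_\lambda\ge\prod_k(1+m_k)^{e_k}$, where
$$e_k=\sum_{i\le k<j}\frac1{j-i}\ge\max\Big(\log N,\frac{\min(k,N-k)}2\Big).$$
So $\sum_\lambda d_\lambda^{-\eta}\le\prod_k\zeta(\eta e_k)\to1$, where $\zeta$ is the Riemann zeta function. This also proves the first assertion when $s>0$. When $s=0$, (2) bounds the sum by $\phi(q^{\eta/2})^{-2}$. ∎

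For the rest of this section put $L=\lfloor N/2\rfloor$ and $J=N-L$. Define
$$\mathrm{Col}_N=\{\lambda\in X_N:\lambda_L>\lambda_{L+1}\},\qquad \mathrm{Row}_N=\{\lambda\in X_N:\lambda_1-\lambda_J\ge L\}.$$
Let $\mu^{N}=\omega_L$ if $\kappa=1$, and $\mu^{N}=\omega_L+\omega_{N-L}$ if $\kappa=2$. Then $\mathrm{Col}_N=\mu^{N}+X_N$. For a set of weights, $v(\cdot)$ denotes the sum of $v$ over the set.

**Lemma 2.** There is $\gamma>0$ such that, for large $N$,
$$v(\mathrm{Col}_N)\le CN^be^{-AN},\qquad v(\mathrm{Row}_N)\le e^{-(A+\gamma)N}.$$
If $s>0$, then also $v(\mathrm{Col}_N\setminus\{\mu^{N}\})=o(N^{b'}e^{-AN})$.

*Proof.* We have $c_2'(\mu^N)=\kappa N/4+O(1)$. The dimension of $\mu^N$ is $\binom NL$ if $\kappa=1$. If $\kappa=2$, Pieri's rule shows that it is
$$\binom NL^2-\binom N{L-1}^2=\binom NL^2\frac{(N+1)(N-2L+1)}{(N-L+1)^2},\tag{4}$$
a formula valid whenever $N\ge 2L$. Thus $v(\mu^N)\asymp N^be^{-AN}$, and Lemma 1 gives the first bound.

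Lemma 1 also gives the last assertion when $\kappa=1$. When $\kappa=2$, every nonzero $\nu\in X_N$ has $\nu_1-\nu_N\ge2$, so $d_\nu\ge N^2/2$ by (3). The last assertion then follows from
$$\sum_{0\neq\nu\in X_N}v(\nu)^{1/3}\le(N^2/2)^{-s/4}\sum_{\nu\ne0}d_\nu^{-s/12}=o(N^{-s/2}).$$

Now let $\lambda\in\mathrm{Row}_N$. For $h<J$, apply (3) to the first $J$ coordinates and, if $\kappa=2$, also to the last $J$. These two blocks have no pair of indices in common. For each of the $L$ values $J\le h<N$, the product in (3) is at least $3/2$. Hence
$$d_\lambda\ge\binom{N-1}L^{\kappa}(3/2)^L\ge\big(2^{N-1}/N\big)^\kappa(3/2)^L .$$
By (2) we also have $c_2'(\lambda)\ge(\lambda_1-\lambda_N)c_2'(\omega_1)\ge\kappa L(1-N^{-2})$. Since $s+T>0$, it follows that $v(\lambda)\le e^{-(A+3\gamma)N}$ for some $\gamma>0$ and all large $N$. To sum over $\lambda$, write $v=v^{1-\eta}v^\eta$ with $\eta$ small and use Lemma 1(ii). ∎

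## 3. Complex N

Let $\mathcal P$ be the set of pairs of partitions $\tau=(\alpha,\beta)$, with the restriction $\alpha=\beta$ if $\kappa=2$. Write $\tau'=(\alpha',\beta')$ for the transposed pair, and put
$$|\tau|=|\alpha|+|\beta|,\qquad\delta=|\alpha|-|\beta| .$$
The content of the box $(i,j)$ is $\mathrm{ct}(i,j)=j-i$. Let $K$ be the sum of the contents of all boxes of $\alpha$ and $\beta$.

Let $\mathcal P_L$ be the finite set of pairs with $\max(\alpha_1,\alpha_1',\beta_1,\beta_1')=L$. **From now on $R=2L+1$.** For $\tau\in\mathcal P_L$ and $N\ge R$, put
$$\tau[N]=(\alpha_1,\dots,\alpha_L,0,\dots,0,-\beta_L,\dots,-\beta_1)\in X_N .$$
The following formulas are standard (compare [GT]): $c_2'(\tau[N])=\Omega_\tau(N)$ and $d_{\tau[N]}=D_\tau(N)$, where
$$\Omega_\tau(z)=|\tau|+\frac{2K}z-\frac{\delta^2}{z^2},$$
$$D_\tau(z)=\prod_{x\in\alpha\sqcup\beta}\frac{z+\mathrm{ct}(x)}{\mathrm{hook}(x)}\prod_{x\in\alpha,\;y\in\beta}\Big(1-\frac1{(z+\mathrm{ct}(x)+\mathrm{ct}(y))^2}\Big).$$

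The first follows from $2\sum_{x\in\alpha}\mathrm{ct}(x)=\sum_i\alpha_i(\alpha_i+1-2i)$. For the second, divide Weyl's formula by the dimensions of $\alpha$ and $\beta$, which are given by the hook-content formula. What remains is
$$\prod_{i,j\le L}\frac{h(h+\alpha_i+\beta_j)}{(h+\alpha_i)(h+\beta_j)},\qquad h=N+1-i-j.$$
The $(i,j)$ factor equals the telescoping product over the boxes in row $i$ of $\alpha$ and row $j$ of $\beta$.

The function $D_\tau\in\mathbb Q(z)$ takes integer values at all large integers, so it is a polynomial. The formula shows that **its zeros are real** and have modulus at most $2L-1$. It also shows that $D_{\tau'}(z)=(-1)^{|\tau|}D_\tau(-z)$.

Define
$$w_\tau(z)=D_\tau(z)^{-s}q^{\Omega_\tau(z)}\Theta(\delta/z),\qquad W_L(z)=\sum_{\tau\in\mathcal P_L}w_\tau(z).$$
These functions are holomorphic for $|z|>2L-1$, including at infinity. For $N\ge R$, $w_\tau(N)$ is the term of (1) indexed by $\tau[N]$. Exchanging $\alpha$ and $\beta$ leaves $w_\tau$ unchanged. Since $s|\tau|$ is always even, $w_{\tau'}(z)=w_\tau(-z)$. In particular $W_L$ is even.

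**Lemma 3.** Let $\tau\in\mathcal P_L$, $z=Re^{i\theta}$ and $\xi=\cos^2(\theta/2)$. Then
$$|w_\tau(z)|\le\Theta(0)\,v(\tau[R])^{\xi}\,v(\tau'[R])^{1-\xi}.$$

*Proof.* For real $\rho$, the AM–GM inequality gives
$$|z-\rho|^2=\xi(R-\rho)^2+(1-\xi)(R+\rho)^2\ge|R-\rho|^{2\xi}|R+\rho|^{2(1-\xi)}.$$
Multiplying over the zeros of $D_\tau$ gives $|D_\tau(z)|\ge D_\tau(R)^\xi D_{\tau'}(R)^{1-\xi}$.

Next, $\operatorname{Re}(K/z)=\xi K/R+(1-\xi)(-K)/R$, and transposition changes the sign of $K$.

Finally, $|q^{-u^2}\Theta(u)|\le\Theta(0)q^{-|u|^2}$ for complex $u$. This is clear if $\Theta\equiv1$. Otherwise
$$|q^{-u^2}\Theta(u)|=\Big|\sum_nq^{n^2+2nu}\Big|\le q^{-(\operatorname{Re}u)^2}\Theta(\operatorname{Re}u)\le\Theta(0)q^{-|u|^2}.$$
Take $u=\delta/z$ and combine the three estimates. ∎

Let $\tau_L$ be the pair $((1^L),\varnothing)$ if $\kappa=1$, and $((1^L),(1^L))$ if $\kappa=2$. Thus $\tau_L[R]=\mu^R$. Put $f_L=w_{\tau_L}$ and $\Lambda=2P/\kappa$.

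**Proposition 4.** There is a sequence $\varepsilon_L\to0$ such that, for $z=Re^{i\theta}$,
$$\sum_{\tau\in\mathcal P_L}|w_\tau(z)|\le CR^be^{-AR-cR\sin^2\theta},\tag{5}$$
$$\big|W_L(z)-\Lambda\big(f_L(z)+f_L(-z)\big)\big|\le\varepsilon_LR^{b'}e^{-AR-cR\sin^2\theta}.\tag{6}$$

*Proof.* We may assume that $L$ is large. Let $\mathcal Q_L$ be the set of pairs in $\mathcal P_L$ with $\alpha_1'=L$. Its $4/\kappa$ images under transposition and exchange cover $\mathcal P_L$. The maps $\tau\mapsto\tau[R]$ and $\tau\mapsto\tau'[R]$ inject $\mathcal Q_L$ into $\mathrm{Col}_R$ and $\mathrm{Row}_R$ respectively.

Suppose that $\mathcal S\subset\mathcal Q_L$ and $\sum_{\mathcal S}v(\tau[R])\le Ve^{-AR}$, with $V\ge1/R$. Lemma 3, Hölder's inequality and Lemma 2 give
$$\sum_{\tau\in\mathcal S}|w_\tau(z)|\le\Theta(0)Ve^{-AR}\big(e^{-\gamma R}/V\big)^{1-\xi}\le\Theta(0)Ve^{-AR-\frac\gamma2R\sin^2(\theta/2)}.\tag{7}$$
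Now $\sin^2(\theta/2)\ge\frac14\sin^2\theta$, and $\sin^2\theta$ is invariant under $z\mapsto-z$. Taking $\mathcal S=\mathcal Q_L$ therefore proves (5).

Suppose $s>0$. The images of $\tau_L$ contribute exactly $\Lambda(f_L(z)+f_L(-z))$. Applying (7) to $\mathcal Q_L\setminus\{\tau_L\}$, with $V=o(R^{b'})$, proves (6).

Suppose $s=0$. For $\tau\in\mathcal Q_L$, delete the first column of $\alpha$, and also that of $\beta$ if $\kappa=2$. The resulting pair $\tilde\tau\in\mathcal P$ satisfies $\tau[R]=\mu^R+\tilde\tau[R]$, and $c_2'(\tilde\tau[R])\ge|\tilde\tau|/2$ by (2). Fix $m$. By Lemma 1(i), the pairs with $|\tilde\tau|>m$ satisfy (7) with
$$V=C\sum_{\tilde\tau\in\mathcal P,\ |\tilde\tau|>m}q^{|\tilde\tau|/6},$$
which tends to 0 as $m\to\infty$.

For $L>m+1$, every $\tilde\tau$ with $|\tilde\tau|\le m$ occurs exactly once, and all the images of the corresponding pairs $\tau$ are distinct. For these pairs, $K$ and $\delta$ differ by $O_m(1)$ from their values at $\tau_L$. Hence, uniformly on the circle,
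$$w_\tau(z)=q^{|\tilde\tau|}f_L(z)+O_m(R^{-1})\,\big|q^{\Omega_{\tau_L}(z)}\big|.$$
The last modulus is bounded by (7) for SU(N), with $V=C$. Since $\sum_{\tilde\tau\in\mathcal P}q^{|\tilde\tau|}=P$, letting $L\to\infty$ and then $m\to\infty$ proves (6). ∎

## 4. Proof of (a)

For $y\ge1/2$, put
$$M(y)=\max_{r>0}r^ye^{-Ar}=\Big(\frac y{eA}\Big)^y .$$
Then $M(y+\eta)\asymp y^\eta M(y)$ for fixed $\eta\geq 0$. If $r$ runs over a set of positive reals with gaps at least 1, then
$$\sum_rr^ye^{-Ar}\le C\sqrt y\,M(y),\tag{8}$$
$$\sum_{|r-y/A|>\Delta\sqrt y}r^ye^{-Ar}\le C\big(1+\Delta^{-2}\sqrt y\big)M(y).\tag{9}$$
To see this, compare the sum of the unimodal function with its integral, and use Chebyshev's inequality for the Gamma distribution. By Stirling's formula, (a) is equivalent to
$$|E_p(N)|\le CN^{-p}\sqrt p\,M(p+b).\tag{10}$$

The condition $R<N$ means $L<\lfloor N/2\rfloor$. The pairs with such $L$ give distinct weights $\tau[N]$. Every $\lambda\in X_N$ arises in this way, unless $\lambda$ or its dual lies in $\mathrm{Col}_N\cup\mathrm{Row}_N$. So (1) and Lemma 2 give
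$$Z_N-Y_N=\sum_{L:\,R<N}W_L(N)+O(N^be^{-AN}).\tag{11}$$

Define $a_k$ as the sum of the coefficients of $z^{-k}$ in the functions $W_L$:
$$a_k=\sum_{L\ge0}\frac1{2\pi}\int_{-\pi}^\pi W_L(z)z^k\,d\theta,\qquad z=Re^{i\theta}.\tag{12}$$
The sum converges absolutely by (5). It vanishes for odd $k$, and $a_0=\sum_\tau w_\tau(\infty)=\Theta(0)P$. Summing geometric series in (11) and (12), we obtain
$$E_p(N)=\sum_{L\ge0}U_L+O(N^be^{-AN}),\qquad U_L=\frac1{2\pi}\int_{-\pi}^\pi W_L(z)\,\frac{(z/N)^p-\mathbf 1_{R\ge N}}{1-z/N}\,d\theta.\tag{13}$$
The error term does not depend on $p$.

If $R\ne N$, then $|N-z|\ge\max(|N-R|,R|\sin\theta|)$. So the fraction in (13) has modulus at most
$$2\Big(\frac RN\Big)^p\Big(1+\frac R{|N-z|}\Big)\le2\Big(\frac RN\Big)^p\Big(1+\sqrt{\frac{R}{|N-R|\,|\sin\theta|}}\Big).$$
If $R=N$, its modulus is at most $\min(p,2/|\sin\theta|)\le(2p/|\sin\theta|)^{1/2}$. Integrating against (5) gives
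$$|U_L|\le\begin{cases}CN^{-p}R^{p+b}e^{-AR}\big(R^{-1/2}+R^{1/4}|N-R|^{-1/2}\big),&R\ne N,\\[2pt] C\sqrt p\,N^{b-1/4}e^{-AN},&R=N.\end{cases}\tag{14}$$

Since $N^be^{-AN}\le N^{-p}M(p+b)$, the term $R=N$ and the error in (13) satisfy the bound (10). By (8), so does the sum of the terms containing $R^{-1/2}$.

For the remaining terms, split the sum at $|N-R|=\sqrt p$. In the near range, bound $R^{p+b+1/4}e^{-AR}$ by its maximum. In the far range, use (8). This gives
$$\sum_{R\ne N}\frac{R^{p+b+1/4}e^{-AR}}{|N-R|^{1/2}}\le C\big(p^{1/4}+p^{-1/4}\sqrt p\big)M(p+b+\tfrac14)\le C\sqrt p\,M(p+b).$$
This proves (10), and hence (a). ∎

## 5. Proof of (b)

Let $I_k$ be the sum over $L\geq 1$ of the coefficients of $z^{-k}$ in $f_L$. By (6) and (8), for even $k\to\infty$,
$$a_k=2\Lambda I_k+O\Big(\sum_L\varepsilon_LR^{k+b'-1/2}e^{-AR}\Big)=2\Lambda I_k+o\big(M(k+b')\big).\tag{15}$$
Here we used that each fixed $L$ contributes only exponentially in $k$.

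Put $n=2L$. Let $H=q^{1/4}\Theta(\frac12)(\pi/2)^{s/2}$ if $\kappa=1$, and $H=q(\pi/8)^s$ if $\kappa=2$.

**Lemma 5.** Let $z=n+u\sqrt n$. As $n\to\infty$,
$$f_L(z)\sim Hn^{b'}u^{-\sigma}e^{-Az+Bu^2/2},\tag{16}$$
locally uniformly for $\operatorname{Re}u>0$, and locally uniformly for $u\in\mathbb C$ if $\sigma=0$. Moreover, for $r=n+\sqrt n$ and $|\theta|\le\pi$,
$$|f_L(re^{i\theta})|\le Cn^{b'}e^{-Ar-cn\theta^2}.\tag{17}$$

*Proof.* By (4) and the formula for $\Omega_\tau$, we have $f_L=g^\kappa h$, where
$$g(z)=\binom zL^{-s}q^{L-L^2/z},\qquad h(z)=\begin{cases}q^{L/z-L^2/z^2}\,\Theta(L/z),&\kappa=1,\\[4pt] q^{2L/z}\Big(\dfrac{(z-L+1)^2}{(z+1)(z-n+1)}\Big)^{s},&\kappa=2.\end{cases}$$
Stirling's formula gives $\binom zL\sim(\pi n/2)^{-1/2}2^ze^{-u^2/2}$. Also $L-L^2/z=z/4-u^2/4+o(1)$. Finally, $h(z)\to q^{1/4}\Theta(\frac12)$ if $\kappa=1$, and $h(z)\sim q\,(\sqrt n/(4u))^s$ if $\kappa=2$. This proves (16).

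On $|z|=r$ we have $|h(z)|\le Cn^{\sigma/2}$. For $0\le j<L$,
$$|z-j|^2=(r-j)^2+2rj(1-\cos\theta).$$
So $|z-j|\ge r-j$ for all these $j$, and $|z-j|\ge(r-j)e^{c\theta^2}$ when $j\ge L/2$. Similarly $\operatorname{Re}(L^2/z)\le L^2/r-cn\theta^2$. Since $s+T>0$, we get $|g(z)|\le Cg(r)e^{-cn\theta^2}$. The asymptotics of $g$ at $u=1$ now give (17). ∎

Compute the $L$-th term of $I_k$ as $\frac1{2\pi}\int f_L(z)z^k\,d\theta$ on the circle $z=re^{i\theta}$. Put
$$n_0=k/A,\qquad n=n_0+x\sqrt{n_0},\qquad\theta=y/\sqrt n .$$
The variable $x$ runs over a lattice of mesh $2/\sqrt{n_0}$. For bounded $x$ and $y$, the parameter in (16) tends to $u=1+iy$, and
$$z^ke^{-Az}\sim M(k)\,e^{-A(x+u)^2/2}.$$

By (17), (8) and (9), the region $\max(|x|,|y|)>\Delta$ contributes at most $(\epsilon(\Delta)+o(1))M(k+b')$, where $\epsilon(\Delta)\to0$ as $\Delta\to\infty$. The Riemann sums therefore converge:
$$\frac{I_k}{Hn_0^{b'}M(k)}\longrightarrow\frac1{4\pi}\iint_{\mathbb R^2}u^{-\sigma}e^{Bu^2/2-A(x+u)^2/2}\,dx\,dy,\qquad u=1+iy.$$
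The integral converges absolutely because $B>A$. Integration in $x$ gives $\sqrt{2\pi/A}$, and
$$\int_{\mathbb R}u^{-\sigma}e^{Bu^2/2}\,dy=\sqrt{\frac{2\pi}B}\,\Big(\frac B2\Big)^{\sigma/2}\frac{\sqrt\pi}{\Gamma(\frac{\sigma+1}2)}.$$
For $\sigma=0$ this is a Gaussian integral. For $\sigma>0$, insert $u^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty t^{\sigma-1}e^{-ut}\,dt$, integrate in $y$, and use the duplication formula.

Together with (15), this gives
$$\frac{a_k}{n_0^{b'}M(k)}\longrightarrow\frac{\Lambda H}{\sqrt{AB}}\Big(\frac B2\Big)^{\sigma/2}\frac{\sqrt\pi}{\Gamma(\frac{\sigma+1}2)}=S,$$
which is (b). ∎

## 6. Proofs of (c) and (d)

**Proof of (c).** Here $\sigma=0$ and $b'=b$. Put $F_N=N^{b+1/2}e^{-AN}$. We first show that
$$E_p(N)=o(F_N)\qquad\text{for }p=\lfloor AN\rfloor.\tag{18}$$

Use (13), and fix $0<\epsilon<1$. By (14) and (8), the terms with $|R-N|<\epsilon\sqrt N$ or $|R-N|>\sqrt N/\epsilon$ contribute at most $(C\sqrt\epsilon+o(1))F_N$.

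For the remaining terms write $R=N+x\sqrt N$, with $\epsilon\le|x|\le1/\epsilon$. The indicator in (13) can be dropped, because $(N/R)^p\le e^{-c\epsilon\sqrt N}$ when $R>N$. The half-circles $\cos\theta\le0$ contribute $O(N^be^{-AN})$ in total, by (5) and (8), because $|1-z/N|\ge1$ there.

On the other half-circles put $\theta=y/\sqrt N$. For bounded $y$, the term $f_L(-z)$ is exponentially negligible by (7). Hence (6) and (16) give
$$W_L(z)\frac{(z/N)^p}{1-z/N}\sim-\Lambda HF_N\,\frac{e^{-By^2/2-A(x+iy)^2/2}}{x+iy}.$$
By (5), the left side is bounded by $C\epsilon^{-1}F_Ne^{-cy^2}$ on the whole half-circle. So the sum of these terms $U_L$, divided by $F_N$, tends to
$$-\frac{\Lambda H}{4\pi}\int_{\epsilon\le|x|\le1/\epsilon}\int_{\mathbb R}\frac{e^{-By^2/2-A(x+iy)^2/2}}{x+iy}\,dy\,dx.$$
This is zero, since the integrand is odd under $(x,y)\mapsto(-x,-y)$. Letting $\epsilon\to0$ proves (18).

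For even $k=AN+y\sqrt N$ with $y$ bounded, (b) gives
$$a_kN^{-k}\sim SN^be^{-AN}e^{y^2/(2A)}.$$
Now sum the identity $E_{k+1}-E_k=-a_kN^{-k}$ between $\lfloor AN\rfloor$ and the given $p$. The even values of $k$ form a Riemann sum of mesh $2/\sqrt N$, and (c) follows from (18). ∎

**Proof of (d).** Let $\omega=\omega_{N/2}$. By the description of the indicators in Section 2,
$$Y_N=(-1)^{sN/2}\sum_{\nu\in X_N}v(\omega+\nu),\qquad v(\omega)=\binom N{N/2}^{-s}q^{(N+1)/4}.$$
If $s>0$, Lemma 1 shows that the sum is $(1+o(1))v(\omega)$.

If $s=0$, write $\nu=(\alpha_1,\dots,\alpha_{N/2},-\alpha_{N/2},\dots,-\alpha_1)$ for a partition $\alpha$. Then
$$c_2'(\omega+\nu)-c_2'(\omega)=c_2'(\nu)+2|\alpha|/N.$$
This tends to $2|\alpha|$ for fixed $\alpha$, and it is at least $|\alpha|$ by (2). By dominated convergence, the sum divided by $v(\omega)$ tends to $\sum_\alpha q^{2|\alpha|}=P$. ∎
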